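# Top Cycles in Assignment: Ties, Spare Houses, and Path Lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** The top cycle of a house allocation problem consists of the assignments that reach every other assignment through a chain of weak majority wins. Brandt, Chen, Dong, Lederer, and Schlenga determined it for strict preferences and equally many agents and houses. We remove both assumptions. For arbitrary weak preferences, either every member of the top cycle is almost popular, or every non-member wins no vote by more than a constant margin. Membership can always be decided in polynomial time. For strict preferences and unequal numbers of agents and houses, we list all possible top cycles. In the original setting, we determine the distance between any two assignments up to an additive constant. The largest finite distance is $2\log_2 n+O(1)$.

**Keywords:** House Allocation; Popular Matchings; Top Cycle; Weak Preferences

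## 1 Introduction

When houses are allocated by majority vote, each agent supports the proposal that gives her the better house. An assignment that loses no such vote is *popular* [5], and there need not be one. The *top cycle* is the standard substitute. It contains every assignment from which all others can be reached along weak majority wins.

Brandt et al. [3, Theorem 2] showed that the top cycle is very rigid in this domain. With $n\ge5$ agents, $n$ houses, and strict preferences, it has $1$, $2$, $n!-2$, $n!-1$, or $n!$ elements. The applicable case can be read off from each agent's two best and two worst houses. Their proof rests on an exhaustive computer check for $n=5$, and they list ties and unequal numbers of agents and houses as directions for future work. Their theorem also leaves open how many votes are needed to get from one assignment to another.

### Contribution

We first treat arbitrary weak preferences and arbitrary numbers of agents and houses. No short list of cardinalities exists here, but the all-or-nothing behavior survives (Theorem 1). Either the majority margins are, up to an error of one, differences of a potential, or all assignments away from the two extremes lie in one strongly connected component. We then show that reachability, and hence membership in the top cycle, can be decided exactly in polynomial time (Theorem 2).

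For strict preferences, we complete the explicit characterization of [3] to all unequal numbers of agents and houses (Theorem 3). A new case appears when there is exactly one spare house. Finally, we strengthen the theorem of [3] in its own setting by giving a formula for the length of a shortest majority path between any two assignments (Theorem 4). None of the proofs uses a computer.

### Related Work

The closest work is [3]. We borrow its reversal duality, and the idea of showing that all assignments giving one agent a fixed house lie on the same side of the top cycle's boundary. Abraham et al. [1] characterized popular matchings, also with ties, through first and second choices. The *covers* in Appendix B are an approximate form of that structure. The unpopularity margin is due to McCutchen [10].

Earlier work on majority paths between matchings concerns strict wins leading to a popular matching. Abraham and Kavitha [2] showed that two votes suffice if one exists; see [7] for a two-sided variant. Kondratev and Nesterov [9] use exchanges among three agents, which reappear as the *chains* of Appendix D. Reaching arbitrary targets is closer in spirit to McKelvey's theorem on spatial voting [11].

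Our algorithm uses mixed popular matchings [8] and two tractable cases of the exact matching problem [4, 6, 13].

## 2 Preliminaries

There is a set $N$ of $n$ agents and a set $H$ of $m$ houses. Each agent $x$ has a weak order on $H$ with strict part $\succ_x$. If $m\ge n$, an *assignment* is an injection $N\to H$. If $m<n$, all houses are handed out and $n-m$ agents receive nothing, which everyone ranks last. The set of assignments is $M$.

Let $\delta_x(a,b)$ be $1$, $0$, or $-1$ according as $x$ prefers $a$, is indifferent, or prefers $b$. The *margin* of $\mu$ over $\lambda$ is
$$\Delta(\mu,\lambda)=\sum_{x\in N}\delta_x(\mu(x),\lambda(x)).$$
The *majority graph* has an edge from $\mu$ to $\lambda$ if $\Delta(\mu,\lambda)\ge0$. In that case, we call replacing $\lambda$ by $\mu$ a *move*. Its *losers* are the agents who strictly prefer $\lambda$.

We say that $\mu$ *reaches* $\lambda$ if the graph has a path from $\mu$ to $\lambda$, that is, if a sequence of moves leads from $\lambda$ to $\mu$. The *top cycle* $\mathit{TC}$ is the set of assignments that reach all assignments.

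A *cut* is a partition of $M$ into nonempty sets $(U,D)$ with $\Delta(\mu,\lambda)\ge1$ for all $\mu\in U$ and $\lambda\in D$. No move leaves $U$. The assignments that reach a given $\lambda$ form either all of $M$ or the upper part of a cut. In particular, this holds for $\mathit{TC}$.

The worst defeat and the best win of $\mu$ are
$$u(\mu)=\max_{\lambda}\Delta(\lambda,\mu),\qquad \bar u(\mu)=\max_\lambda\Delta(\mu,\lambda).$$
Reversing all preferences negates all margins. The *dual* of a statement is obtained by applying it to the reversed profile.

With ties allowed, we may assume $m=n$ by adding indifferent agents, or houses that everyone ties last. This preserves all margins.

## 3 The Top Cycle under Weak Preferences

In the theorem of [3], either all members of the top cycle have $u=0$, or all non-members have $\bar u=0$. Up to a constant, this holds for every profile.

**Theorem 1.** *For every profile of weak preferences, at least one of the following holds.*

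*(i) There is a function $\ell\colon M\to\mathbb Z$ such that, for all $\mu,\lambda\in M$,*
$$\bigl|\Delta(\mu,\lambda)-2(\ell(\mu)-\ell(\lambda))\bigr|\le1.$$

*(ii) Every $\mu$ with $\bar u(\mu)\ge2000$ reaches every $\lambda$ with $u(\lambda)\ge2000$.*

*In particular, $u(\mu)<2000$ for all $\mu\in\mathit{TC}$, or $\bar u(\mu)<2000$ for all $\mu\notin\mathit{TC}$.*

*Proof sketch.* An agent with three indifference classes can be led around a cycle of assignments with total margin one. Several such cycles together can pay for any swap among the other agents, which gives (ii). If there are few such cycles, the profile is dichotomous apart from a bounded number of agents and houses. A cut that violates (ii) can then be translated to all levels, which gives (i). The full proof is in Appendix A. ∎

Alternative (i) is needed, and not only for dichotomous preferences.

**Example 1.** Split the agents into $N_1,N_2$ and the houses into $H_1,H_2$, all of size $k$. Agents in $N_i$ prefer $H_i$ to the other half. One agent ranks the houses within each half arbitrarily, and all others are indifferent within halves. Let $\ell(\mu)$ count the agents of $N_1$ with a house in $H_1$. Then (i) holds, and (ii) fails for large $k$.

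Theorem 1 leaves the assignments near the extremes undecided. These can be handled exactly.

**Theorem 2.** *Given a profile of weak preferences and assignments $\mu,\lambda$, one can decide in polynomial time whether $\mu$ reaches $\lambda$, and whether $\mu\in\mathit{TC}$.*

*Proof sketch.* Outside at most one component, every assignment gives each agent a house from her first two indifference classes, or every agent one from her last two, after boundedly many houses and their holders are removed. Such assignments fall into polynomially many cells of mutually tied assignments. One representative per cell preserves reachability. The full proof is in Appendix B. ∎

**Remark 1.** Take a bipartite graph with a perfect matching, and let each agent tie her neighbors first and all other houses last. Then $\mathit{TC}$ is the set of perfect matchings. So with ties, computing $|\mathit{TC}|$ is #P-hard [12].

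## 4 Unequal Numbers of Agents and Houses

For strict preferences, an explicit list is again possible.

**Theorem 3.** *Let preferences be strict. If $m<n$, then $\mathit{TC}=M$. If $m>n$, then*

*(i) $|\mathit{TC}|=1$ if the agents' best houses are distinct;*

*(ii) $|\mathit{TC}|=|M|-n-1$ if (i) does not apply, $m=n+1$, the worst houses are distinct, and the remaining house is every agent's second-worst;*

*(iii) $|\mathit{TC}|=|M|-1$ if (i) and (ii) do not apply and the worst houses are distinct;*

*(iv) $\mathit{TC}=M$ otherwise.*

*In (ii), the excluded assignments are those giving every agent one of her two worst houses. In (iii), the excluded assignment gives every agent her worst house.*

*Proof sketch.* Every cut separates two assignments that differ for a single agent. A comparison among three agents shows that such a pair lies at the very top or the very bottom of all rankings. The full proof is in Appendix C. ∎

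**Example 2.** Let three agents rank four houses as $c,b,d,a$, as $c,a,d,b$, and as $a,b,d,c$. The top cycle contains 20 of the 24 assignments. It omits $(a,b,c)$, $(d,b,c)$, $(a,d,c)$, and $(a,b,d)$.

## 5 The Length of Majority Paths

We return to strict preferences and $m=n$. Let $\gamma(\lambda)$ be the largest number of agents who can simultaneously be made better off than in $\lambda$. Let $\bar\gamma(\mu)$ be the largest number who can simultaneously be made worse off than in $\mu$. Write $\log^+t=\max(0,\log_2t)$.

**Theorem 4.** *Let preferences be strict and $m=n$. If $\mu$ reaches $\lambda$ and the two differ for exactly $d\ge1$ agents, then a shortest path from $\mu$ to $\lambda$ has length*
$$\log^+\frac d{\gamma(\lambda)}+\log^+\frac d{\bar\gamma(\mu)}+O(1),$$
*where the error is bounded by an absolute constant. In particular, the length is at most $2\log_2n+O(1)$.*

*Proof sketch.* A move at most doubles $\gamma$, which gives the lower bound. Conversely, any $k$ agents and $k$ houses admit a cycle of assignments in which every step has margin $k-O(k^{4/5})$. The surplus of such cycles pays for setting up further ones, so the available margin almost doubles with each move. We do this from both ends and meet in the middle. The full proof is in Appendix D. ∎

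**Example 3.** The worst case occurs even when $\mathit{TC}=M$. Name the houses $h_1,\dots,h_n$, with indices modulo $n$. Agents $1,2,3$ rank $h_1$ first and $h_2$ last. Each agent $i\ge4$ ranks $h_i$ first and $h_{i+1}$ last. For $\lambda(i)=h_i$ and $\mu(i)=h_{i+1}$, we have $d=n$ and $\gamma(\lambda),\bar\gamma(\mu)\le2$. The distance is therefore $2\log_2n-O(1)$.

**Remark 2.** For large $n$, Appendix D shows that $\mu$ reaches $\lambda$ unless $\lambda$ is one of at most two exceptional assignments at the top, or $\mu$ is one of at most two at the bottom. This recovers the theorem of [3] for large $n$ without a computer.

## 6 Conclusion and Future Work

The rigidity of the top cycle does not depend on strict preferences or on equal numbers of agents and houses. Our results for ties are less explicit than those for strict preferences, however. The constant in Theorem 1 is not optimized, and the theorem says nothing for small $n$. The algorithm of Theorem 2 is exact for all $n$, but its running time has a very large degree.

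We do not know whether two different strongly connected components can each contain a pair with margin at least two. Forbidden agent–house pairs and paths of strict majority wins also remain open.

## A Proof of Theorem 1

In this appendix and the next, $m=n$. We use two elementary facts.

- **Additivity.** We have $\delta_x(a,b)+\delta_x(b,c)=\delta_x(a,c)$ unless $a,b,c$ lie in three different indifference classes of $x$. In that case, the two sides differ by one.
- **Imposing a partial assignment.** A partial assignment $\pi$ on $k$ agents can be imposed on any assignment by swaps. These affect only its agents and the holders of its houses, so at most $2k$ agents. Any margin changes by at most $4k$.

A *ladder* $(x;a,b,c)$ consists of an agent and three houses with $a\succ_xb\succ_xc$. Ladders are *disjoint* if they share no agent and no house. Given a ladder and two further agents $y,z$, the *helpers*, define partial assignments on $(x,y,z)$ by
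$$\sigma_0=(c,b,a),\qquad\sigma_1=(b,c,a),\qquad\sigma_2=(a,b,c).$$
Margins between partial assignments are taken over their agents. Each helper receives only two different houses, so
$$\Delta(\sigma_1,\sigma_0)+\Delta(\sigma_2,\sigma_1)+\Delta(\sigma_0,\sigma_2)=1.\tag{1}$$
Moreover, $\Delta(\sigma_1,\sigma_0)$ and $\Delta(\sigma_2,\sigma_0)$ lie in $\{0,1,2\}$.

**Lemma 1.** *If there are 46 disjoint ladders, then there is a partial assignment $\Pi$ on 18 agents whose extensions all reach each other.*

*Proof.* Since $n\ge138$, we can give each ladder its own helpers. There are nine possibilities for the three margins in (1), so six ladders have the same margins. Let $\Pi$ put two of these in each of the states $\sigma_0,\sigma_1,\sigma_2$.

Advancing all six from $\sigma_i$ to $\sigma_{i+1}$ (indices modulo 3) has margin 2 by (1), and three advances restore $\Pi$. A swap between any two other agents can be made together with the first advance. Such swaps connect all extensions of $\Pi$. ∎

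**Lemma 2.** *Let $\Pi$ be any partial assignment on 18 agents. If $u(\lambda)\ge72$, then one move leads from $\lambda$ to an extension of $\Pi$.*

*Proof.* Impose $\Pi$ on an assignment that beats $\lambda$ by at least 72. ∎

The next lemma is a weak form of Karzanov's result [6].

**Lemma 3.** *Let $w\colon N\times H\to\{0,1\}$, and let the score $s(\mu)=\sum_xw(x,\mu(x))$ have minimum $s^-$ and maximum $s^+$. Let $\pi$ be a partial assignment on $k$ agents, and let $t$ be an integer with $s^-+2k+4\le t\le s^+-2k-4$. If some extension of $\pi$ has a score of the same parity as $t$, then some extension has score $t$.*

*Proof.* Every partial assignment on at most $k+2$ agents has an extension of score at most $t$ and one of score at least $t$. Its extensions are connected by swaps, each changing the score by at most 2. Hence one of them has score $t$ or $t-1$.

If all extensions of $\pi$ have the same parity, we are done. Otherwise, some swap between two extensions raises the score by exactly 1. Add the two agents to $\pi$ in their lower-scoring arrangement, and take an extension of score $t$ or $t-1$. In the latter case, perform the swap. ∎

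*Proof of Theorem 1.* If there are 46 disjoint ladders, then Lemma 1, Lemma 2, and its dual give (ii). So take a maximal family of at most 45 disjoint ladders, with agent set $X$ and house set $Y_0$. Every agent outside $X$ has at most two classes on $H\setminus Y_0$.

Let $w(x,h)=1$ if $x\notin X$ and $h$ is a best house of $x$ in $H\setminus Y_0$, and let $w(x,h)=0$ otherwise. Let $s$ be the resulting score, and put $S(\mu)=X\cup\mu^{-1}(Y_0)$. Then
$$\Delta(\mu,\lambda)=s(\mu)-s(\lambda)+\varepsilon(\mu,\lambda),\tag{2}$$
where only agents in $S(\mu)\cup S(\lambda)$ contribute to $\varepsilon$. There are at most 315 of them, so $|\varepsilon|\le630$.

Suppose (ii) fails. Then there is a cut $(U,D)$ with some $\eta\in U$ satisfying $u(\eta)\ge2000$ and some $\eta'\in D$ satisfying $\bar u(\eta')\ge2000$. By (2), $s(\eta)\le s^+-1370$. Every assignment of score at least $s^+-740$ therefore has a nonnegative margin over $\eta$ and lies in $U$. Dually, every assignment of score at most $s^-+740$ lies in $D$. Note also that $s^+-s^-\ge1370$, and that for $k\le315$, Lemma 3 applies to all $t\in[s^-+634,\,s^+-634]$.

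The *type* of $\mu$ consists of its restriction to $S(\mu)$ and the parity of $s(\mu)$. Between assignments of the same type, $\varepsilon=0$. By Lemma 3, every type contains an assignment of score $s^+-634$ or $s^+-635$, and this assignment lies in $U$. Let $\theta(\mu)$ be the least score of a member of $U$ with the type of $\mu$. Then
$$s^-+740<\theta(\mu)\le s^+-634.$$
An assignment of this type lies in $U$ exactly when its score is at least $\theta(\mu)$. Define $\ell(\mu)=(s(\mu)-\theta(\mu))/2$.

Now fix any $\mu,\lambda$. By Lemma 3, there are $\tilde\mu$ and $\tilde\lambda$ that agree with $\mu$ and $\lambda$, respectively, on $S(\mu)\cup S(\lambda)$, and that have scores $\theta(\mu)$ and $\theta(\lambda)-2$. Types and $\varepsilon$ are unchanged. So $\tilde\mu\in U$, $\tilde\lambda\in D$, and
$$1\le\Delta(\tilde\mu,\tilde\lambda)=\Delta(\mu,\lambda)-2\ell(\mu)+2\ell(\lambda)+2.$$
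Exchanging the roles of $\mu$ and $\lambda$ gives the other inequality in (i).

It remains to prove the last statement. Under (i), no move decreases $\ell$, so members of $\mathit{TC}$ maximize $\ell$ and have $u\le1$. Under (ii), if some $\lambda\in\mathit{TC}$ has $u(\lambda)\ge2000$, then every $\mu$ with $\bar u(\mu)\ge2000$ reaches $\lambda$ and so lies in $\mathit{TC}$. ∎

## B Proof of Theorem 2

A ladder $(x;a,b,c)$ *lies in* $\mu$ if $\mu(x)=c$. A set $Y$ of houses *covers* $\mu$ if it meets every ladder lying in $\mu$. Equivalently, every agent whose house is outside $Y$ has a house from her first two classes on $H\setminus Y$. Supersets of covers are covers. We call $\mu$ *$k$-covered* if it has a cover of size at most $k$.

**(B1)** If $\xi,\zeta,\eta$ are $k$-covered, then $|\Delta(\xi,\zeta)+\Delta(\zeta,\eta)-\Delta(\xi,\eta)|\le9k$. Indeed, additivity can fail only for agents who hold a house from one of the three covers in one of the three assignments.

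**(B2)** If $\eta$ is $k$-covered and a move from $\eta$ to $\zeta$ has at most $j$ losers, then $\zeta$ is $(2k+j)$-covered. To see this, add to the cover the new houses of its former holders and of the losers.

Let $\pi$ be a partial assignment whose houses include $Y$, and let $E(Y,\pi)$ be the set of its extensions covered by $Y$. These are the perfect matchings of a bipartite graph. Give weight 1 to the edges joining an agent to a best house of hers in $H\setminus Y$, and weight 0 to the others. Then margins within $E(Y,\pi)$ are differences of weights.

The *depth* of $\mu\in E(Y,\pi)$ is $\max_{\xi\in E(Y,\pi)}\Delta(\xi,\mu)$. A *cell* consists of all members of $E(Y,\pi)$ with a given depth. Any two members of a cell tie.

**Lemma 4.** *One can find a member of a given cell, or detect that it is empty, in polynomial time if (a) the depth is bounded by a constant, or (b) $Y$ covers every extension of $\pi$.*

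*Proof.* For (a), which also follows from [4], take an integral optimal dual solution of the maximum-weight perfect matching problem. The depth of a matching is the sum of the slacks of its edges, and these are nonnegative integers. Try all choices for the boundedly many edges with positive slack, and complete each choice with edges of slack zero.

Case (b) asks for a perfect matching of prescribed weight in a complete bipartite graph with weights 0 and 1. This is solvable in polynomial time [6, 13]. ∎

**Lemma 5.** *Let $\mu_0,\dots,\mu_r$ be a sequence of moves, with covers $Y_0',\dots,Y_r'$ of size at most $k$. Let $\pi_i$ be the restriction of $\mu_i$ to a set containing the at most $9k$ agents who hold a house of $Y'_{i-1}\cup Y'_i\cup Y'_{i+1}$ in one of $\mu_{i-1},\mu_i,\mu_{i+1}$ (ignoring indices out of range). If $\tilde\mu_i$ lies in the same cell of $E(Y'_i,\pi_i)$ as $\mu_i$ for each $i$, then $\tilde\mu_0,\dots,\tilde\mu_r$ is a sequence of moves.*

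*Proof.* Let $Z=Y'_i\cup Y'_{i+1}$. An agent who holds a house of $Z$ in $\mu_i$ or $\mu_{i+1}$ is unaffected by both replacements. Any other agent holds no house of $Z$ in any of the four assignments, so her four houses lie in two classes. For both kinds of agents additivity applies, and so
$$\Delta(\tilde\mu_{i+1},\tilde\mu_i)=\Delta(\tilde\mu_{i+1},\mu_{i+1})+\Delta(\mu_{i+1},\mu_i)+\Delta(\mu_i,\tilde\mu_i).$$
The first and last terms on the right vanish. ∎

**Lemma 6.** *If a move leads from $\eta$ to $\zeta$ and $S\subseteq N$, then a move with at most $4|S|$ losers leads from $\eta$ to an assignment that agrees with $\zeta$ on $S$.*

*Proof.* Draw an arc from each agent $x$ to $\eta^{-1}(\zeta(x))$, and delete the arcs leaving losers. This splits $N$ into *pieces*: cycles without losers, and paths whose only loser is the last agent. The *value* of a piece is its contribution to $\Delta(\zeta,\eta)$. Each value is at least $-1$, and their sum is nonnegative.

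Select the pieces containing $x$ or $\eta^{-1}(\zeta(x))$ for some $x\in S$. There are at most $2|S|$ of them. Then add at most $2|S|$ pieces of positive value until the selected values have a nonnegative sum.

Agents in unselected pieces keep their houses. In selected pieces, members of $S$ and non-losers receive their $\zeta$-houses, and the remaining losers take the remaining houses arbitrarily. No agent in a selected piece contributes less to the margin than before, so this is a move. It has at most one loser per selected piece. ∎

**Lemma 7.** *Given $\mu$, $\lambda$, and a partial assignment $\Pi$ on 18 agents, one can decide in polynomial time whether some extension of $\Pi$ reaches $\lambda$. If none does, one can also decide in polynomial time whether $\mu$ reaches $\lambda$.*

*Proof.* Call $\eta$ *tame* if $u(\eta)<72$ and no 72 disjoint ladders lie in $\eta$. This can be tested in polynomial time. A tame assignment is 213-covered, by the houses of a maximal family of disjoint ladders lying in it.

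Suppose 72 disjoint ladders lie in $\zeta$. Taking the holders of the two better houses as helpers, $\zeta$ contains 72 disjoint copies of $\sigma_0$. In each copy, either $\Delta(\sigma_1,\sigma_0)\ge1$, or $\Delta(\sigma_1,\sigma_0)=0$ and then $\Delta(\sigma_2,\sigma_1)\ge1$ by (1). Pass to $\sigma_1$ in the copies of the second kind. This is a move with at most 72 losers, and it leads to an assignment with $u\ge72$. By Lemma 2, every assignment that is not tame is therefore reached by an extension of $\Pi$. So we may assume that $\lambda$ is tame.

*Claim.* If a move leads from a tame $\eta$ to a non-tame $\zeta$, then at most three moves lead from $\eta$ to an extension of $\Pi$, through assignments that are $k$-covered for $k=3072$.

If no 72 disjoint ladders lie in $\zeta$, then $\zeta$ is 213-covered and $u(\zeta)\ge72$. Otherwise, apply Lemma 6 to the agents of 72 such ladders. This yields a move from $\eta$ with at most 288 losers after which the same ladders are present. Follow it with the move from the previous paragraph. In both cases we arrive at an assignment with $u\ge72$. By Lemmas 2 and 6, one more move, with at most 72 losers, leads to an extension of $\Pi$. By (B2), the covers have sizes at most $714$, $1500$, and $3072$. This proves the claim.

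By (B1), each of these three moves increases the largest margin of a $k$-covered assignment over the current one by at most $9k$. So all assignments involved have depth at most $72+27k$ in every $E(Y,\pi)$ with $|Y|\le k$ that contains them.

Let $W$ consist of $\mu$, $\lambda$, and one member of every nonempty cell with $|Y|\le k$, with $\pi$ on at most $9k+18$ agents, and with depth at most $72+27k$. By Lemma 4(a), $W$ can be computed in polynomial time.

Suppose a sequence of moves leads from $\lambda$ to an extension of $\Pi$. If it contains a non-tame assignment, stop just before the first one and continue as in the claim. Now apply Lemma 5, keeping $\lambda$ and including the agents of $\Pi$ in the last restriction. We obtain such a sequence inside $W$.

If no extension of $\Pi$ reaches $\lambda$, then every assignment that reaches $\lambda$ is tame. By Lemma 5, any sequence of moves from $\lambda$ to $\mu$ can then be replaced by one inside $W$. Both questions thus reduce to a graph search in $W$. ∎

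*Proof of Theorem 2.* Greedily compute a maximal family of disjoint ladders.

Suppose it has at least 46 members. Construct $\Pi$ as in Lemma 1, and apply Lemma 7 and its dual. If no extension of $\Pi$ reaches $\lambda$, or if $\mu$ reaches no extension of $\Pi$, one of these decides whether $\mu$ reaches $\lambda$. Otherwise, $\mu$ reaches $\lambda$ by Lemma 1.

Suppose it has at most 45 members, with agents $X$ and houses $Y_0$. Then every $\eta$ is covered by $Y_0\cup\eta(X)$, which has size at most 180. With these covers, each $\pi_i$ in Lemma 5 assigns all of $X$, so Lemma 4(b) applies. Compute one member of every nonempty cell in which $\pi$ assigns $X$ and at most 1620 agents in total, and $Y=Y_0\cup\pi(X)$. By Lemma 5, it suffices to search among these assignments together with $\mu$ and $\lambda$.

To test membership in $\mathit{TC}$, we need one member of it. By [8], one can compute in polynomial time a lottery $p$ over assignments against which no assignment has a positive expected margin. Its support lies in $\mathit{TC}$. Otherwise, $p$ conditioned on $\mathit{TC}$ would have a positive expected margin against $p$, or any member of $\mathit{TC}$ would if $p(\mathit{TC})=0$. So $\mu\in\mathit{TC}$ exactly when $\mu$ reaches a fixed assignment in this support. ∎

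## C Proof of Theorem 3

Preferences are now strict. A *shift* transfers one agent to an unassigned house. If $m>n$, shifts connect all assignments: treat the agents in turn, first clearing the target house by a shift if necessary.

If $m<n$, exchange the roles of agents and houses in this argument. All assignments are then connected by handing a house to an agent who has none. Each such step is a tie, so $\mathit{TC}=M$.

From now on $m>n\ge2$, since $n=1$ falls under case (i). For a cut $(U,D)$ we use the following rule.

**(R)** If one agent gains and at most one other agent changes house, we stay in $U$. If one agent loses and at most one other agent changes house, we stay in $D$. Consequently, if a member of $U$ and a member of $D$ differ for at most two agents, each of these agents prefers the member of $U$.

**Lemma 8.** *Let $n=2$ and let $(U,D)$ be a cut.*

*(a) If a member of $U$ gives some agent a house outside her best two, then $D$ consists of one assignment, which gives both agents their worst house.*

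*(b) If $m\ge4$ and $|D|\ge2$, then $U$ consists of one assignment, which gives both agents their best house.*

*Proof.* Write assignments as pairs of ranks $(i,j)$, and let $I,J$ be the largest ranks of the two agents in $U$. By (R), all members of $D$ have $i\ge I$ and $j\ge J$. So no assignment has $i<I$ and $j>J$. For each $i$ only one $j$ is infeasible, and vice versa. Hence $(I-1)(m-J)\le1$, and likewise $(J-1)(m-I)\le1$.

If $I\ge3$ or $J\ge3$, these inequalities force $I=J=m$, which proves (a). If $m\ge4$ and $I,J\le2$, they force $I=J=1$, which proves (b). ∎

A *crossing* is a pair $\mu\in U$, $\lambda\in D$ that differs for a single agent $x$, the *mover*. Let $a=\mu(x)$ and $b=\lambda(x)$, so that $a\succ_xb$. Let $y\ne x$ hold $c$. Write $(h,h')$ for the assignment in which $x$ and $y$ hold $h$ and $h'$ and all others are unchanged.

Let $h'\in\{a,b\}$. By (R), the two assignments $(h,h')$ with $h\in\{a,b,c\}\setminus\{h'\}$ lie in $U$ if $h'\succ_yc$, and in $D$ otherwise. The pattern $a\succ_yc\succ_yb$ is impossible, since it gives $(b,a)\in U$ and $(a,b)\in D$, although $x$ prefers the latter. Thus $y$ is

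- *high* if $c\succ_ya$ and $c\succ_y b$,
- *middle* if $b\succ_yc\succ_ya$, or
- *low* if $a\succ_yc$ and $b\succ_y c$.

Comparing $(c,a)$ with $\mu$, and $(c,b)$ with $\lambda$, gives
$$y\text{ not low}\implies a\succ_xc,\qquad y\text{ not high}\implies c\succ_xb.\tag{3}$$

**Lemma 9.** *No crossing has both a high and a low agent.*

*Proof.* Let $y$ be high with house $c$, and let $z$ be low with house $e$. By (3), $a\succ_xc$ and $e\succ_xb$. List the houses of $(x,y,z)$. We know that
$$(a,c,e),\ (b,c,a),\ (a,c,b)\in U,\qquad(b,c,e),\ (a,b,e),\ (b,a,e)\in D.$$
Each arrow below is an application of (R), labeled by the agent who gains (in $U$) or loses (in $D$). First,
$$(b,c,a)\xrightarrow{x}(e,b,a)\in U,\qquad(a,b,e)\xrightarrow{x}(c,b,a)\in D.$$
These two assignments form a crossing in which $y$ is not high and $z$ is not low. By (3), $b\succ_xc$ and $e\succ_xa$. So $x$ ranks the four houses as $e,a,b,c$. Next,
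$$(a,c,b)\xrightarrow{x}(e,a,b)\in U,\qquad(b,a,e)\xrightarrow{x}(c,a,b)\in D,$$
$$(a,c,e)\xrightarrow{z}(a,e,b)\in U,\qquad(b,c,e)\xrightarrow{y}(b,a,c)\in D.$$
Comparing $(a,e,b)$ with $(c,a,b)$ gives $e\succ_ya$. Comparing $(e,a,b)$ with $(b,a,c)$ gives $b\succ_zc$. Therefore
$$(e,a,b)\xrightarrow{y}(c,e,b)\xrightarrow{x}(a,e,c)\in U,$$
$$(c,a,b)\xrightarrow{z}(e,a,c)\xrightarrow{x}(a,e,c)\in D,$$
a contradiction. ∎

**Lemma 10.** *If a crossing $(\mu,\lambda)$ has no low agent, then the best houses are distinct, and $\mu$ gives every agent one of her two best houses.*

*Proof.* Suppose first that $m\ge n+2$. For each $y\ne x$, apply Lemma 8(b) to $x$, $y$, and the houses not held by other agents. This is possible because $\lambda$ and $(c,a)$ lie in $D$. It shows that every agent prefers her house in $\mu$ to all unassigned houses. In particular, no agent is middle.

In general, at most one agent is middle. Indeed, if $y$ is middle, then $(c,b)\in U$ and $(c,a)\in D$ form a crossing, in which a second middle agent would have the impossible pattern.

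By (3), $x$ prefers $a$ to the houses of all other agents. Let $z$ be high, with house $e$. Shifting $z$ to $b$ in $\mu$ gives a member of $D$, and hence a crossing with mover $z$. In this crossing $x$ is high, so by Lemma 9 no agent is low. By (3), $z$ prefers $e$ to the houses of all other agents. A middle agent $y$ of the original crossing is not high in the new one, because $b\succ_yc$. So she is middle again, and $c\succ_ye$.

Thus $x$ and all high agents hold their best houses in $\mu$. If there is a middle agent, then $m=n+1$, her best house is the unassigned house $b$, and she holds her second-best. ∎

*Proof of Theorem 3.* In case (i), the assignment of best houses beats all others. So assume that the best houses are not distinct.

If the worst houses are distinct, let $\beta$ assign them. It loses to all other assignments, so $\beta\notin\mathit{TC}$. Let $\beta_{z,f}$ arise from $\beta$ by shifting $z$ to an unassigned house $f$. In case (ii), any assignment other than $\beta$ and the $n$ assignments $\beta_{z,f}$ has at least two agents above their worst house, and it beats all of these $n+1$. So they lie outside $\mathit{TC}$.

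Conversely, suppose that $U=\mathit{TC}$ and $D=M\setminus\mathit{TC}$ form a cut. By (R), for each agent some member of $U$ gives her her best house.

*Claim.* The worst houses are distinct, and every member of $D$ gives every agent one of her two worst houses.

For $n=2$, start from a member of $U$ in which one agent holds the common best house. Let the other agent take it while the first receives her worst house. We stay in $U$, so Lemma 8(a) proves the claim.

Now let $n\ge3$. Crossings exist because shifts connect $M$. By Lemma 10, each crossing has a low agent, and so by Lemma 9 it has no high agent. By the dual of Lemma 10, the worst houses are distinct, and the lower assignment of each crossing gives every agent one of her two worst houses.

Call a pair $(x,h)$ *good* if $h$ is not among the two worst houses of $x$. Call a good pair *dark* if all assignments containing it lie in $D$. The assignments containing a good pair are connected by shifts, and no two of them form a crossing. So a good pair is dark as soon as one member of $D$ contains it. In particular, if $(x,h)$ is dark, then so is every good pair $(y,g)$ with $y\ne x$ and $g\ne h$.

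Suppose some $(x,h)$ is dark. Since $m\ge4$, every agent has at least two good houses. So every $y\ne x$ has a dark pair with a house other than $h$. Using a third agent, $(y,h)$ is also dark whenever it is good. Hence all good pairs of $y$ are dark. But some member of $U$ gives $y$ her best house, a contradiction. This proves the claim.

If $D=\{\beta\}$, we are in case (iii). Otherwise, some $\eta\in D$ has an agent $y$ above her worst house. For all $z\ne y$ and all $f$ unassigned in $\beta$, we have $\Delta(\eta,\beta_{z,f})\ge0$, so $\beta_{z,f}\in D$. Repeating this with $\eta=\beta_{z,f}$ covers $z=y$ as well. By the claim, each such $f$ is every agent's second-worst house. Hence $m=n+1$, we are in case (ii), and $D$ consists of exactly the $n+1$ listed assignments. ∎

## D Proof of Theorem 4

Here $m=n$ and preferences are strict. All constants are absolute.

**Lemma 11.** *There is a constant $c>0$ such that any $k$ agents and $k$ houses admit a cyclic sequence of assignments in which each has margin at least $f(k)=\lceil k-ck^{4/5}\rceil$ over its predecessor.*

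*Proof.* We may assume that $k$ is large. Let $q=\lfloor k^{1/5}\rfloor$ and $r=\lfloor k/q\rfloor$. Cut the $qr$ best houses of each agent $x$ into intervals $I_{x,0},\dots,I_{x,q-1}$ of length $r$, from worst to best. Draw independent uniform phases $\phi_x\in\mathbb Z_q$. For $t\in\mathbb Z_q$, let $B_t$ be the bipartite graph joining each $x$ to the houses in $I_{x,\phi_x+t}$. Let $w_t$ count the agents with $\phi_x+t=q-1$.

Both $w_t$ and the degree of any house in $B_t$ are sums of $k$ independent indicators, each of mean at most $1/q$. Their means are at most $r+1$ and their variances at most $k/q$. So the expected excess of each over $r$ is at most $1+\sqrt{k/q}$.

Let $e_t=\sum_h(\deg_{B_t}h-r)^+$. Deleting $e_t$ edges from $B_t$ leaves $kr-e_t$ edges and maximum degree at most $r$. By Kőnig's edge-coloring theorem, $B_t$ has a matching that misses at most $e_t/r$ agents. Extend it to an assignment $\nu_t$. We have
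$$\mathbb E\sum_t\Bigl(\frac{e_t}r+(w_t-r)^+\Bigr)\le q\Bigl(\frac kr+1\Bigr)\Bigl(1+\sqrt{k/q}\Bigr)=O(k^{4/5}).$$
Fix phases for which the sum is at most its expectation. An agent who is matched in both $B_t$ and $B_{t+1}$, and is not counted by $w_t$, prefers $\nu_{t+1}$ to $\nu_t$. For every $t$, this accounts for all but $r+O(k^{4/5})=O(k^{4/5})$ agents. ∎

We call such a sequence an *engine* of *power* $f(k)$, and its members *states*. An assignment *contains* an engine if it extends one of its states. If it contains disjoint engines of total power $p$, then a single move can advance all of them and permute the houses of any $p$ other agents. Fix an even constant $k_0\ge12$ with $ck^{-1/5}\le0.1$ for all $k\ge k_0/2$.

Write $x\to y$ if $x$ envies $y$, that is, if she prefers the house of $y$ to her own. A *chain* is a pair of arcs $x\to y\to z$, where $z=x$ is allowed. Passing houses along a chain, with $z$ receiving the house of $x$ if $z\ne x$, is a move with margin at least 1.

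Call an assignment *stuck* if it has no envy arc, or if it has a single arc $x\to z$ and $x$ holds the second-best house of $z$. In the first case, no move changes the assignment. In the second, the only nontrivial move swaps $x$ and $z$, and its result is stuck again.

**Lemma 12.**

*(a) If an agent envies two others, then at most one move among these three agents creates a chain among them.*

*(b) Given two disjoint envy arcs, at most two moves among their four agents create a chain among them.*

*(c) If $\lambda$ is not stuck and $n\ge R+4$, then $O(R)$ moves involving $O(R)$ agents lead from $\lambda$ to an assignment with $\gamma\ge R/2$.*

*Proof.* (a) Let $x$ envy $y$ and $z$, and let her prefer the house of $z$. If $y\to x$, we have a chain. Otherwise swap $x$ and $y$. Then $y\to x\to z$.

(b) Let $x\to v$ and $y\to w$. If $v$ envies $x$ or $y$, we have a chain. Otherwise, let $x$ and $y$ take the houses of $v$ and $w$. Give $v$ the vacated house that she likes less, and give $w$ the other. Now $v$ envies $x$ and $w$, and (a) applies.

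(c) We first create a chain. If there is none and neither (a) nor (b) applies, then all arcs point to one agent $z$, who holds her best house. As $\lambda$ is not stuck, some envious $x$ holds a house that is not the second-best of $z$. After $x$ and $z$ swap, $z$ envies two agents, and (a) applies.

Next we make some agent envy at least $n-4$ others. Given a chain $x\to y\to z$ with $z\ne x$, choose $w\notin\{x,y,z\}$ holding one of the four worst houses of $z$. Let $x,y,z,w$ take the houses of $y,z,w,x$, respectively. If instead $x$ and $y$ envy each other, take any third agent $z$, choose $w$ in the same way, and swap both pairs. In either case two agents gain and at most two lose, so this is a move.

Now $z$ holds a house $h_0$, and there are houses with $h_R\succ_z\dots\succ_zh_1\succ_zh_0$. Let $z$ swap successively with the holders $y_1,\dots,y_R$ of $h_1,\dots,h_R$. Each swap is a move, and $y_i$ ends up with $h_{i-1}$. Either $y_i$ preferred $h_{i-1}$ to her house before these swaps, or she prefers $h_i$ to her house after them. So $\gamma\ge R/2$ holds before or after. ∎

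**Lemma 13.** *Let $k_0\le K\le n/100$, and let $\lambda$ not be stuck. Then at most $\log^+(K/\gamma(\lambda))+O(1)$ moves, involving $O(K)$ agents, lead from $\lambda$ to an assignment containing disjoint engines of total power at least $K$ on at most $4K$ agents.*

*Proof.* If $\gamma(\lambda)<6k_0$, first apply Lemma 12(c) with $R=12k_0$. So we may assume $\gamma=\gamma(\lambda)\ge6k_0$.

There are $\gamma$ envy arcs with distinct tails and distinct heads. They form paths and cycles, so they include at least $\gamma/3$ pairwise disjoint arcs. Form $p_0=\min(K,\lfloor\gamma/6\rfloor)\ge k_0$ blocks of two such arcs each. By Lemma 12(b), two moves create a chain in every block. A third move passes houses along all these chains, for a margin of at least $p_0$. It uses this margin to set up an engine on $p_0$ other agents and their houses. The power is now $p_1=f(p_0)\ge0.9p_0$.

While the total power $p_i$ is below $K$, advance all engines and set up a new one on $p_i$ further agents. Then
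$$p_{i+1}=p_i+f(p_i)\ge2p_i\bigl(1-\tfrac c2p_i^{-1/5}\bigr)\ge1.9p_i.$$
Because the $p_i$ grow geometrically, the product of the factors in parentheses is bounded away from zero. Hence $p_i=\Omega(2^ip_0)$, and we stop after $\log_2(K/p_0)+O(1)$ moves. The final power is at most $2K$, so the engines use at most $4K$ agents. ∎

*Proof of Theorem 4.* **Lower bound.** A move from $\eta$ to $\eta'$ has at most $\gamma(\eta)$ gainers, and hence at most $\gamma(\eta)$ losers. A non-loser who prefers some house to her house in $\eta'$ also prefers it to her house in $\eta$. Therefore $\gamma(\eta')\le2\gamma(\eta)$.

It follows that the first $i$ moves from $\lambda$ involve fewer than $2^{i+1}\gamma(\lambda)$ agents. For $i=\max(0,\lfloor\log_2(d/\gamma(\lambda))\rfloor-2)$, they involve fewer than $d/2$ agents. Dually, so do the last $j$ moves before $\mu$, where $j=\max(0,\lfloor\log_2(d/\bar\gamma(\mu))\rfloor-2)$. Hence more than $i+j$ moves are needed.

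**Upper bound.** If $n<100k_0$, all finite distances are bounded by a constant. If $\lambda$ is stuck, or $\mu$ is stuck in the reversed profile, the distance is 1. Assume that none of these holds. We construct a path without using the hypothesis that one exists.

Let $K=\max(k_0,\lfloor d/100\rfloor)$. Apply Lemma 13 to $\lambda$ and its dual to $\mu$. This gives moves from $\lambda$ to some $\lambda'$, and from some $\mu'$ to $\mu$. Their total number is at most
$$\log^+\frac d{\gamma(\lambda)}+\log^+\frac d{\bar\gamma(\mu)}+O(1).$$
It remains to lead from $\lambda'$ to $\mu'$ in $O(1)$ moves. Each of these two assignments contains engines of total power at least $K$ on at most $4K$ agents.

Choose an engine $F$ on $\lfloor K/2\rfloor$ agents and houses that are used by none of those engines. Its power is at least $K/3$. Imposing a state of $F$ affects at most $K$ agents, none of whom belongs to those engines. So one move leads from $\lambda'$ to an assignment $\lambda''$ containing $F$. Dually, for every state of $F$ there is an assignment $\mu''$ extending that state from which one move leads to $\mu'$. Outside $F$, we may take $\mu''$ to be independent of the state.

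The assignments $\lambda''$ and $\mu''$ differ for $d+O(K)=O(K)$ agents. Hence $O(K)$ swaps outside $F$ make them agree there. Each advance of $F$ pays for $\lfloor K/6\rfloor$ of these swaps. After $O(1)$ moves we arrive at $\mu''$, for whichever state $F$ is then in, and one more move leads to $\mu'$. ∎
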